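# Simons's quadrivariate theorem from the linear open mapping theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a one-page proof of Simons's quadrivariate existence theorem in Fréchet spaces. The convex problem is rewritten as a linear program over a weighted $\ell^1$ space. The algebraic Hahn–Banach theorem supplies a multiplier, and its continuity follows from the continuity of positive functionals on that space. No open mapping theorem for convex sets or functions is used, and no sandwich or duality theorem.

## 1. The theorem and its known proofs

All spaces are real. A Fréchet space is a complete metrizable locally convex space. We write $\Gamma(P)$ for the proper convex lower semicontinuous functions $P\to(-\infty,\infty]$, $h^*$ for the Fenchel conjugate, $C'$ for the adjoint of $C$, and $\pi_W$ for the projection onto a factor $W$. We put $\operatorname{cone}S=\bigcup_{\lambda>0}\lambda S$.

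**Theorem 1** (Simons [10, Theorem 6]). *Let $X,W,U,T$ be Fréchet spaces, let $C:X\to W$ and $D:T\to U$ be continuous and linear, and let $h\in\Gamma(W\times T)$. Suppose that $\operatorname{cone}(\pi_W\operatorname{dom}h-C(X))$ is a closed linear subspace of $W$. Put*
$$k(x,u)=\inf\{h(Cx,t):Dt=u\}.$$
*Then, whenever $k^*(x^*,u^*)<\infty$,*
$$k^*(x^*,u^*)=\min\{h^*(w^*,D'u^*):C'w^*=x^*\}.$$

Simons also assumes $k>-\infty$, which already follows from $k^*(x^*,u^*)<\infty$.

### Known proofs

The shortest known derivations quote a duality theorem of the same depth. They use either the Attouch–Brezis theorem [1] in its Fréchet form [7, Theorem 6], or Zălinescu's theorem [14, Theorem 2.8.6]. See [10, Section 2] and the later extension [12].

The simplest complete proofs that I know have two stages.

1. One proves a *convex* open mapping theorem, of the kind due to Robinson [6], Ursescu [13] and Rodrigues–Simons [7, Lemma 1]. It says that the image of a sublevel set is a relative neighbourhood of $0$. This requires redoing the category and successive approximation arguments for convex sets.
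2. One converts that neighbourhood into a multiplier. Zălinescu [14, Section 2.7] does this through the value function. Simons [10] proves an exact penalty estimate and applies the Hahn–Banach–Lagrange theorem.

Simons's later, self-contained treatment [11] works in a more general setting and has the same two stages. The first is Lemmas 18–19, Theorem 20 and Corollary 21 there, and the second is Theorems 4 and 7. The original Banach space argument of Attouch and Brezis uses uniform boundedness and the Banach–Dieudonné–Krein–Šmulian theorem instead.

### What is new

The contribution is a proof of Theorem 1, at full strength, that omits stage 1 and reduces stage 2 to the plain Hahn–Banach theorem. Convexity and lower semicontinuity are used once, in Jensen's inequality, and everything after that is linear. We quote only two first-course results [8, Theorems 3.2 and 3.6, Corollary 2.12].

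- **Hahn–Banach.** Every real-valued sublinear function dominates a linear functional. A continuous linear functional on a subspace of a locally convex space has a continuous linear extension to the whole space.
- **Open mapping.** A continuous linear surjection between Fréchet spaces is open.

Section 3 shows that the consequence of the open mapping theorem that we use is unavoidable. It also gives a one-paragraph replacement that relies only on Baire's theorem. Section 4 proves the other two existence theorems of [10].

The ingredients are classical. Treating a convex program as a linear program in the weights of its points is generalized linear programming [3]. Convex series were studied by Jameson [4]. Step 2 below is the argument of M. Riesz's extension theorem. For the continuity of positive functionals, see [5] and [9, Chapter V, §5]. To my knowledge, their combination into a proof of Theorem 1, or of the Attouch–Brezis theorem, is new.

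## 2. The proof

The statement of the following lemma is known; compare [14, Theorem 2.7.1].

**Lemma 2.** *Let $A:P\to Q$ be a continuous linear map between Fréchet spaces, and let $f\in\Gamma(P)$. Suppose that $L=\operatorname{cone}A(\operatorname{dom}f)$ is a closed linear subspace of $Q$ and that $f\ge0$ on $\ker A$. Then $q^*\circ A\le f$ for some $q^*\in Q^*$.*

**Proof.** *Step 1: linearize.* Let $\|\cdot\|_1\le\|\cdot\|_2\le\cdots$ be seminorms defining the topology of $P$. Let $E$ be the space of functions $a:\operatorname{dom}f\to\mathbb R$ such that
$$N_n(a):=\sum_{p\in\operatorname{dom}f}|a(p)|\,\bigl(1+|f(p)|+\|p\|_n\bigr)<\infty\qquad(n=1,2,\dots).$$
With the norms $N_n$ it is a Fréchet space, being a countable intersection of weighted $\ell^1$ spaces. Let $E_+$ be its cone of nonnegative functions, and let $\delta_p\in E_+$ be the unit mass at $p$. Each $a\in E$ has countable support, and the absolutely convergent series
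$$\Phi a=A\Bigl(\sum_p a(p)\,p\Bigr),\qquad c(a)=\sum_p a(p)f(p)$$
define continuous linear maps on $E$. Since $L$ is a closed subspace and $\Phi(\lambda\delta_p)=\lambda Ap$,
$$\Phi(E)=\Phi(E_+)=L.\tag{1}$$

Apply convexity to normalized partial sums, and pass to the limit by lower semicontinuity. This gives Jensen's inequality
$$f\Bigl(\sum_p a(p)\,p\Bigr)\le c(a)\qquad\text{if }a\in E_+\text{ and }\sum_p a(p)=1.\tag{2}$$
Since $f\ge0$ on $\ker A$, rescaling gives
$$c\ge0\quad\text{on }E_+\cap\ker\Phi.\tag{3}$$

*Step 2: find an algebraic multiplier.* For $y\in L$, put
$$\sigma(y)=\inf\{c(a):a\in E_+,\ \Phi a=y\}.$$
By (1), $\sigma(y)<\infty$ and there is $b\in E_+$ with $\Phi b=-y$. Applying (3) to $a+b$ gives $\sigma(y)\ge-c(b)$. So $\sigma$ is real-valued, and it is sublinear because $E_+$ is a convex cone. Hahn–Banach gives a linear functional $\ell\le\sigma$ on $L$. In other words,
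$$\psi:=c-\ell\circ\Phi\ \ge\ 0\quad\text{on }E_+.\tag{4}$$

*Step 3: the multiplier is continuous.* Suppose that $\psi$ is discontinuous. Then there are $a_n\in E$ with $N_n(a_n)\le2^{-n}$ and $\psi(a_n)\ge n$. The function $s=\sum_n|a_n|$ belongs to $E$, because $N_j(|a_n|)\le 2^{-n}$ for $n\ge j$. Since $s\ge a_n$, (4) gives $\psi(s)\ge n$ for every $n$, which is absurd.

Thus $\ell\circ\Phi=c-\psi$ is continuous. The surjection $\Phi:E\to L$ is open, so $\ell$ is continuous.

Finally, extend $\ell$ to $q^*\in Q^*$. Evaluating (4) at $\delta_p$ gives $\langle Ap,q^*\rangle\le f(p)$ for every $p\in\operatorname{dom}f$. ∎

**Proof of Theorem 1.** Put $t^*=D'u^*$. By the definition of $k$,
$$m:=k^*(x^*,u^*)=\sup_{x,t}\bigl[\langle x,x^*\rangle+\langle t,t^*\rangle-h(Cx,t)\bigr].\tag{5}$$
Hence $m\le h^*(w^*,t^*)$ whenever $C'w^*=x^*$. Also $m>-\infty$, because $0\in\pi_W\operatorname{dom}h-C(X)$. So $m$ is real.

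On $P=W\times T\times X$, define
$$A(w,t,x)=w-Cx,\qquad f(w,t,x)=h(w,t)-\langle x,x^*\rangle-\langle t,t^*\rangle+m.$$
Then $f\in\Gamma(P)$ and $A(\operatorname{dom}f)=\pi_W\operatorname{dom}h-C(X)$. By (5), $f\ge0$ on $\ker A$. Lemma 2 gives $w^*\in W^*$ such that
$$\bigl[\langle w,w^*\rangle+\langle t,t^*\rangle-h(w,t)\bigr]+\langle x,\,x^*-C'w^*\rangle\le m\qquad\text{for all }w,t,x.$$
Fixing $(w,t)\in\operatorname{dom}h$ and varying $x$ shows that $C'w^*=x^*$. Taking the supremum over $(w,t)$ then gives $h^*(w^*,t^*)\le m$. ∎

The proof of the main theorem is now complete.

## 3. The role of the open mapping theorem

**The linear input is unavoidable.** Step 3 and the final extension need only the following part of Banach's closed range theorem:

> If a continuous linear map between Fréchet spaces has closed range, then every continuous linear functional vanishing on its kernel lies in the range of its adjoint.

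We need it for the map $\Phi$ and the functional $c-\psi$. This statement is exactly Theorem 1 in the degenerate case where $T=U=\{0\}$ and $h$ is the indicator function of $\{0\}$. So every proof of Theorem 1 must quote or reprove it. Section 2 carries out the whole passage from this linear fact to arbitrary convex $h$.

**Starting from Baire's theorem.** A reader who prefers not to quote the open mapping theorem can replace all of Step 3 by the next paragraph. It is Banach's classical iteration, run on $E_+$.

Let $B_n=\{a\in E_+:N_n(a)\le2^{-n}\}$, and let $V_n$ be the closure of $\Phi(B_n)$ in $L$. The closed convex set $V_n$ is absorbing by (1). Baire's theorem, applied to the multiples of $V_n\cap(-V_n)$, shows that $V_n$ is a neighbourhood of $0$ in $L$. Hence $V_n\subset\Phi(B_n)+V_{n+1}$. Given $y\in V_1$, choose successively $a_n\in B_n$ with
$$y-\Phi(a_1+\dots+a_n)\in V_{n+1}.$$
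Since $\Phi$ is continuous, every closed neighbourhood of $0$ contains $V_n$ for large $n$. So $y=\Phi a$, where $a=\sum_n a_n\in E_+$. By (4), $\ell(y)\le c(a)\le N_1(a)\le1$. Thus $\ell$ is bounded above on $V_1$, and is therefore continuous.

**Step 3 does not depend on interior points.** Suppose only that $L=\operatorname{span}A(\operatorname{dom}f)$ is closed. Let $\ell$ be any linear functional on $L$ with $\ell(Ap)\le f(p)$ for $p\in\operatorname{dom}f$. Then $\Phi(E)=L$ still holds, and (4) follows from (2). So Step 3, as given in Section 2, shows that $\ell$ is continuous.

Under this weaker hypothesis the conclusion of the convex open mapping theorem can fail. For example, take $A$ to be the identity of $\ell^2$ and $f$ the indicator function of the positive cone, which has empty interior. Step 3 is therefore not a disguised form of stage 1. For related results on automatic continuity, see [2, 5].

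## 4. The companion theorems

The other two existence theorems of [10] follow from Lemma 2 by the same kind of substitution.

**Theorem 3** ([10, Theorem 4]). *Let $Q,R$ be Fréchet spaces, let $G\subset Q\times R$ be a closed convex cone, and let $h\in\Gamma(Q)$. Suppose that $\operatorname{cone}(\operatorname{dom}h-\pi_QG)$ is a closed linear subspace of $Q$. Put $k(r)=\inf\{h(q):(q,r)\in G\}$. If $k^*(r^*)<\infty$, then*
$$k^*(r^*)=\min\{h^*(q^*):\langle q,q^*\rangle\ge\langle r,r^*\rangle\text{ for all }(q,r)\in G\}.$$

**Proof.** The number $m=k^*(r^*)=\sup_{(q,r)\in G}[\langle r,r^*\rangle-h(q)]$ is real, and $m\le h^*(q^*)$ for every admissible $q^*$. On $Q\times Q\times R$, let $A(p,q,r)=p-q$. Let $f(p,q,r)=h(p)-\langle r,r^*\rangle+m$ if $(q,r)\in G$, and $f=\infty$ otherwise. Lemma 2 gives $q^*$ with
$$\bigl[\langle p,q^*\rangle-h(p)\bigr]+\bigl[\langle r,r^*\rangle-\langle q,q^*\rangle\bigr]\le m\qquad(p\in Q,\ (q,r)\in G).$$
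The second bracket is bounded above on the cone $G$, so it is nonpositive there, and $q^*$ is admissible. Taking $(q,r)=0$ gives $h^*(q^*)\le m$. ∎

**Theorem 4** ([10, Theorem 9], stated there for Banach spaces). *Let $X,Y,U,V$ be Fréchet spaces, and let $M:X\to Y$ and $B:V\to U$ be continuous and linear. Let $g_1\in\Gamma(X\times U)$ and $g_2\in\Gamma(Y\times V)$. Suppose that $\operatorname{cone}(M\pi_X\operatorname{dom}g_1-\pi_Y\operatorname{dom}g_2)$ is a closed linear subspace of $Y$. Put*
$$k(x,u)=\inf_{v\in V}\,[g_1(x,u-Bv)+g_2(Mx,v)].$$
*Then, for all $(x^*,u^*)$,*
$$k^*(x^*,u^*)=\min_{y^*\in Y^*}\bigl[g_1^*(x^*-M'y^*,u^*)+g_2^*(y^*,B'u^*)\bigr].$$

**Proof.** On $P=X\times U\times Y\times V$, put $A(x,u,y,v)=y-Mx$ and
$$F(x,u,y,v)=g_1(x,u)+g_2(y,v)-\langle x,x^*\rangle-\langle u+Bv,u^*\rangle.$$
Then $\operatorname{cone}A(\operatorname{dom}F)$ is the given subspace, and $m:=k^*(x^*,u^*)=\sup_{\ker A}(-F)>-\infty$. The expression to be minimized equals $\sup_P(y^*\circ A-F)$, which is at least $m$. This settles the case $m=\infty$. If $m<\infty$, Lemma 2 applied to $f=F+m$ gives a $y^*$ for which the expression is at most $m$. ∎

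Taking $U=V=\{0\}$ gives the Attouch–Brezis theorem in Fréchet spaces. Corollaries 8, 10 and 11 of [10] are special cases of Theorems 1 and 4. The applications to monotone operators in [10] take these formulas as input and are unchanged.
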